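# A bound on the supersymmetric contribution to the CKM unitarity deficit

Claude

*Autonomous unpublished manuscript*

## Abstract

An analytic upper bound is derived on the first-row CKM unitarity deficit generated by one-loop superpartner corrections. It is exact in the gaugino–higgsino mixing and holds for arbitrary complex $M_1,M_2,\mu$, any $\tan\beta$ and any smuon left–right mixing. The muon vertex can add little to the deficit, so a sizable effect requires the box diagrams and hence a light selectron as well as a light smuon. For squarks above 1.5 TeV and unmixed smuons, a deficit of $10^{-3}$ requires a chargino or slepton below 155 GeV. At leading order in $m_W^2$ the largest deficit is determined exactly. The signs of the corrections are briefly discussed.

---

The SU(2)$_L$ gauge symmetry gives the $W$ boson the same coupling to quarks and leptons. This is tested by comparing semileptonic decays with muon decay, through

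$$\Delta_{\rm CKM}=|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2-1 .\tag{1}$$

A recent analysis [1], with $V_{us}$ from semileptonic kaon decays [2], gives

$$\Delta_{\rm CKM}=(-1.58\pm0.58)\times10^{-3}.\tag{2}$$

The deficit is not established. Leptonic kaon decays give $(-0.79\pm0.60)\times10^{-3}$ [1], and another treatment of the nuclear uncertainties lowers the significance to $1.8\sigma$ [3]. We use (2) only as a reference value.

In this paper we bound the deficit that the minimal supersymmetric standard model (MSSM) with conserved $R$ parity can produce at one loop.

The effect has been studied several times since ref. [4]. Hagiwara, Matsumoto and Yamada [5] gave the amplitudes and evaluated them under supergravity mass relations. They found that the deficit of that time favored sleptons below 220 GeV and a chargino below 600 GeV. They also observed negative vertex and positive box corrections, as did Cho and Hagiwara [6]. Kurylov and Ramsey-Musolf [7] included left–right mixing, and ref. [8] treated the pure-gaugino boxes in pion decay. The closest work is the scan over real parameters by Bauman, Erler and Ramsey-Musolf [9]. They found effects up to about $10^{-3}$, with little dependence on the selectron. The complete dimension-six matching of the MSSM is also known [10].

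A scan cannot exclude larger effects between its points, and an expansion in $m_W$ is unreliable for masses near 100 GeV. We replace both by an inequality. To our knowledge, neither this inequality nor the exact leading-order maximum found below has been given before.

We begin with the framework. As in refs. [5,9], sfermion masses are flavor diagonal, and the Yukawa couplings of the light fermions are neglected in the vertices. The squarks of the first two generations are degenerate. Squarks and selectrons have no left–right mixing, but the smuon mass-squared matrix may have any off-diagonal entry $X$. No relation among the gaugino and sfermion masses is imposed.

The $W$ propagator and the $We\nu$ vertex cancel between $\beta$ decay and muon decay, which leaves [5]

$$\Delta_{\rm CKM}=2\delta_{q\ell},\qquad \delta_{q\ell}=\delta_q^{(v)}+\delta_q^{(b)}-\delta_\mu^{(v)}-\delta_\mu^{(b)} .\tag{3}$$

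Here $\delta_f^{(v)}$ is the vertex correction, including external legs, for the doublet $f=(f_1,f_2)$. The box correction to $f_2\to f_1e\bar\nu$ is $\delta_f^{(b)}$. Muonic kaon modes have $e\leftrightarrow\mu$ and a weight below 5% in (1), and we do not treat them separately. We write

$$\kappa=\frac{g^2}{16\pi^2}=2.70\times10^{-3},\qquad t=\tan\theta_W,\qquad c=\cos\beta,\qquad s=\sin\beta,$$

and take $t^2=0.301$ and $m_W=80.37$ GeV. We also set $\eta=2Y_ft$, which is $-t$ for leptons and $t/3$ for quarks.

We now give the analytic form of the corrections. The mass terms of the eight gaugino and higgsino Weyl fields $\psi$ are

$$\begin{aligned}\tfrac12\psi^TM\psi={}&\tfrac12M_1\lambda_B^2+M_2(\tfrac12\lambda_W^2+\lambda^+\lambda^-)+\mu(h_u^+h_d^--h_u^0h_d^0)\\&+m_W(\lambda_W-t\lambda_B)(c\,h_d^0-s\,h_u^0)+\sqrt2m_W(s\,\lambda^-h_u^++c\,\lambda^+h_d^-).\end{aligned}\tag{4}$$

Consider the space with two blocks, spanned by these fields and by their conjugates. On it we define

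$$\mathcal M=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\qquad F=(x+\mathcal M^2)^{-1},\qquad G=\mathcal MF,$$

where $x$ is the squared Euclidean loop momentum. The isospin ladder operators $T^\pm$ and the matrix $F$ preserve the blocks, while $G$ exchanges them. The symbol $\sum_R$ denotes a sum over the two Hermitian matrices $R=\sqrt{x/2}\,F$ and $R=G$.

Let $B,W,W^\pm$ be the unit vectors of the gauginos emitted by a left-handed fermion, labeled by charge. Their phases are fixed by $T^\pm W=\mp\sqrt2W^\pm$ and $T^\pm W^\mp=\pm\sqrt2W$. Let $\phi_{1,2}$ be the left-handed sfermions, and let $\tau=|\phi_1\rangle\langle\phi_2|$. The fermions $f_{1,2}$ couple with strength $g/\sqrt2$ to

$$y_1=n_1\otimes\phi_1+\sqrt2W^+\otimes\phi_2,\qquad y_2=n_2\otimes\phi_2+\sqrt2W^-\otimes\phi_1,\qquad n_{1,2}=\eta B\pm W .$$

These vectors satisfy $(T^++\tau)y_2=y_1$ and $(T^-+\tau^\dagger)y_1=y_2$.

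The sfermion propagator is $P=(x+\mathbf m^2)^{-1}$, with $\mathbf m^2$ the mass-squared matrix, and $P_a=\langle\phi_a|P|\phi_a\rangle$. All integrals run over $0<x<\infty$. The electroweak vertex correction is $\delta^{(v)}={\rm Re}\,\Lambda-\frac12(Z_1+Z_2)$, where

$$\begin{aligned}Z_a&=\frac\kappa2\int x\,dx\,\langle y_a|\tfrac x2F\otimes P^2|y_a\rangle,\\ \Lambda&=-\kappa+\frac\kappa2\int x\,dx\,\langle y_1|\tfrac x2F\otimes P\tau P+\sum_RRT^+R\otimes P|y_2\rangle .\end{aligned}\tag{5}$$

The logarithmic divergences cancel in the sum. The box correction is

$$\begin{aligned}\delta^{(b)}=\frac{\kappa m_W^2}{4}{\rm Re}\sum_{i,j}\int&\frac{x\,dx}{(x+m_i^2)(x+m_j^2)}\Big\{x\big[\nu'_{2i}\nu_{2i}^*|U_{j1}|^2P_2P_2'+\nu_{1i}'^*\nu_{1i}|V_{j1}|^2P_1P_1'\big]\\&-2m_im_j\big[\nu_{2i}^*\nu_{1i}'^*U_{j1}V_{j1}P_2P_1'+\nu_{1i}\nu'_{2i}U_{j1}^*V_{j1}^*P_1P_2'\big]\Big\}.\end{aligned}\tag{6}$$

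Here $i$ labels neutralinos, $j$ labels charginos, and $N,U,V$ are the usual unitary mixing matrices. The couplings are $\nu_{1i,2i}=\eta N_{i1}\pm N_{i2}$, and primes refer to the electron doublet. Eqs. (5) and (6) are eqs. (5) and (6) of ref. [5], with the loop functions written as integrals and the smuon propagator allowed to mix. The gluino term is added below.

We can now state the main result. Let $m_C$ be the lighter chargino mass. Let $m_{\tilde e},m_{\tilde\mu},m_{\tilde q}$ be the lightest masses in the three sfermion doublets, counting both smuon eigenstates if $X\ne0$. Define

$$L(a,b)=\frac{\ln(a/b)}{a-b},\qquad \Phi=\int\frac{x+\sqrt{x(x+4m_C^2)}}{4(x+m_C^2)(x+m_{\tilde e}^2)(x+m_{\tilde\mu}^2)}\,dx,$$

$$\bar m^2=m_C^2-(1-t^2)m_W^2,\qquad \Xi^2=m_W^4\cos^22\beta+|X|^2 .$$

**If $m_C\ge m_W$, $m_{\tilde q}\ge10\,m_W$ and $g_s^2\le4g^2$, then for all $M_1,M_2,\mu,\tan\beta,X$ and any gluino mass,**

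$$\boxed{-\Delta_{\rm CKM}\le2\kappa\left[(1+t^2)m_W^2\Phi+\frac{t^4}{3}m_W^2L(\bar m^2,m_{\tilde\mu}^2)+0.035\,\frac{\Xi^2}{m_{\tilde\mu}^4}+\epsilon_q\right]}\tag{7}$$

$$\epsilon_q=m_W^2\left[1.72\,L(m_W^2,m_{\tilde q}^2)+0.58\,L(m_{\tilde e}^2,m_{\tilde q}^2)\right].$$

The first term bounds the muon box, the next two bound the muon vertex, and $\epsilon_q$ bounds the squark loops. No lower limit on the neutralino masses is needed. In the derivation $\hat P=1/(x+m_{\tilde f}^2)$, so that $P_{1,2}\le\hat P$.

We treat the box first. Let $\hat\nu=\nu/\sqrt{1+\eta^2}$, so that $\sum_i|\hat\nu_{ai}|^2=1$. By $|uv|\le\frac12(|u|^2+|v|^2)$, the braces in (6) have modulus at most

$$\sqrt{(1+\eta^2)(1+t^2)}\;\hat P\hat P'\,(x+2m_im_j)\,\omega_{ij},$$

where

$$\omega_{ij}=\tfrac12(|\hat\nu_{2i}|^2+|\hat\nu'_{2i}|^2)|U_{j1}|^2+\tfrac12(|\hat\nu_{1i}|^2+|\hat\nu'_{1i}|^2)|V_{j1}|^2,\qquad\sum_{ij}\omega_{ij}=2 .$$

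Maximizing over the neutralino mass gives

$$\frac{x\,(x/2+m_im_j)}{(x+m_i^2)(x+m_j^2)}\le\frac{1+\sigma}{3+\sigma^2},\qquad\sigma=\sqrt{1+4m_j^2/x}.$$

The right side decreases for $\sigma\ge1$. It is therefore at most $\frac12$, and is largest at $m_j=m_C$. Hence

$$|\delta_\mu^{(b)}|\le\kappa(1+t^2)m_W^2\Phi,\qquad|\delta_q^{(b)}|\le0.58\,\kappa\,m_W^2L(m_{\tilde e}^2,m_{\tilde q}^2).\tag{8}$$

We turn to the vertex. It should be of second order in the symmetry breaking, as in the Behrends–Sirlin and Ademollo–Gatto theorems and the Fubini–Furlan sum rule [11]. The following rearrangement makes this explicit.

The ladder relations for $y_{1,2}$ turn $Z_1+Z_2$ into the matrix element of an anticommutator with $T^++\tau$. In the part containing $T^+$ we substitute

$$\tfrac x2F\otimes P^2=\sum_RR^2\otimes P-\frac1x\frac{d}{dx}\Big(\tfrac{x^2}{2}F\otimes P\Big).$$

Since $\langle y_1|T^+|y_2\rangle=4$, the surface term cancels the constant in $\Lambda$. We obtain $\delta^{(v)}=\delta_S+\delta_F$, with

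$$\delta_S=\frac\kappa8\int x^2dx\,\|(P-P_1)\phi_2\|^2\,(F_{WW}-\eta^2F_{BB}),\tag{9}$$

$$\delta_F=\frac\kappa2\int x\,dx\sum_RK,\qquad K={\rm Re}\,\langle y_1|\big(RT^+R-\tfrac12\{T^+,R^2\}\big)\otimes P|y_2\rangle .\tag{10}$$

Write $K=P_1K_1+P_2K_2$. Using $T^+n_2=\sqrt2W^+$ and $T^-n_1=\sqrt2W^-$, and completing the square in $RW^\pm$, we find

$$\begin{aligned}K_2&=-\tfrac12\|[T^+,R]n_2\|^2+\tfrac12\|T^+Rn_2\|^2+{\rm Re}\langle RW|Rn_2\rangle,\\K_1&=-\tfrac12\|[T^-,R]n_1\|^2+\tfrac12\|T^-Rn_1\|^2-{\rm Re}\langle RW|Rn_1\rangle .\end{aligned}$$

Apart from the negative squares, only neutralinos appear.

Denote the gaugino components of $RW$ and $RB$ by $R_{WW},R_{BW}$ and $R_{WB},R_{BB}$. Set $r=R_{WB}$ and $d=R_{BB}-R_{WW}$. This $2\times2$ matrix is Hermitian for $F$ and symmetric for $G$. Let $w=w_++w_-$ and $b=b_++b_-$ be the higgsino parts of $RW$ and $\eta RB$. The subscript $+$ marks the component that $T^+$ can raise, and $-$ the one that $T^-$ can lower. Then

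$$\tfrac12\|T^+Rn_2\|^2=|\eta r-R_{WW}|^2+\tfrac12|b_+-w_+|^2,\qquad\tfrac12\|T^-Rn_1\|^2=|\eta r+R_{WW}|^2+\tfrac12|b_-+w_-|^2 .$$

The terms $|R_{WW}|^2$ cancel, and we arrive at the exact identity

$$\begin{aligned}K={}&-\tfrac12P_1\|[T^-,R]n_1\|^2-\tfrac12P_2\|[T^+,R]n_2\|^2\\&-(P_1+P_2)(1-\eta^2)|r|^2+\eta(P_2-P_1)\,{\rm Re}(r^*d)+H_++H_-,\end{aligned}\tag{11}$$

$$\begin{aligned}H_+&=\tfrac12P_2\big(|b_+|^2-|w_+|^2\big)-P_1\big(|w_+|^2+{\rm Re}\langle w_+|b_+\rangle\big),\\H_-&=\tfrac12P_1\big(|b_-|^2-|w_-|^2\big)-P_2\big(|w_-|^2-{\rm Re}\langle w_-|b_-\rangle\big).\end{aligned}$$

Three estimates are needed to use it.

(i) We have $(P-P_1)\phi_2=P_1P(m_{\phi_1}^2-\mathbf m^2)\phi_2$ and $\|(m_{\phi_1}^2-\mathbf m^2)\phi_2\|=\Xi$, with $X=0$ for squarks. The Schwarz inequality gives $(P_1-P_2)^2\le P_1^2P_2\hat P\,\Xi^2$. Therefore

$$\|(P-P_1)\phi_2\|^2\le\Xi^2\hat P^4,\qquad\frac{(P_1-P_2)^2}{P_1+P_2}\le\tfrac12\Xi^2\hat P^3 .\tag{12}$$

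(ii) For $a=B,W$, the relation $G^2=F-xF^2$ implies $|G_{aa}|^2\le F_{aa}-xF_{aa}^2$. Both points $(xF_{aa},\sqrt x\,G_{aa})$ thus lie in one ball of unit diameter, and

$$\sum_R|d|^2\le1/x .\tag{13}$$

(iii) Let $\mathcal R=(\mathcal M+i\sqrt x)^{-1}=G-i\sqrt xF$. Its two terms map a gaugino vector into different blocks. A sum over $R$ of squared norms is therefore at most the same squared norm formed with $\mathcal R$.

For $a=B,W$, split $\mathcal Ra=u_a+u_\perp$, where $u_a$ contains the components of type $a$ in both blocks. Let $m_\perp$ be the smallest singular value of the neutralino mass matrix with row and column $a$ removed. Let $v_B=tm_W$ and $v_W=m_W$ be the norms of the off-diagonal part of that column. The equation $(\mathcal M+i\sqrt x)\mathcal Ra=a$ gives $\|u_\perp\|^2\le v_a^2\|u_a\|^2/(x+m_\perp^2)$. Since also $\|u_a\|^2+\|u_\perp\|^2\le1/x$,

$$\|u_\perp\|^2\le\frac{v_a^2}{x\,(x+m_\perp^2+v_a^2)} .\tag{14}$$

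For $a=B$ we can relate $m_\perp$ to $m_C$. Let $M_\perp$ be the reduced matrix, acting on $z=(z_W,z_d,z_u)$. The chargino matrix is

$$M_C=\begin{pmatrix}M_2&\sqrt2sm_W\\\sqrt2cm_W&\mu\end{pmatrix}.$$

Direct expansion gives

$$\|M_\perp z\|^2+m_W^2|cz_d+sz_u|^2=\tfrac12\left\|M_C\binom{z_W}{-\sqrt2z_u}\right\|^2+\tfrac12\left\|M_C^T\binom{z_W}{\sqrt2z_d}\right\|^2\ge m_C^2\|z\|^2 .$$

Hence $m_\perp^2\ge m_C^2-m_W^2$. For $a=W$ we use only $m_\perp\ge0$. Eq. (14) then yields

$$\sum_R|b|^2\le\frac{\eta^2t^2m_W^2}{x(x+\bar m^2)},\qquad\sum_R\big(|w|^2+|r|^2\big)\le\frac{m_W^2}{x(x+m_W^2)} .\tag{15}$$

For the muon we need an upper bound on (11). We drop the commutator terms and maximize over $r$ and $w_\pm$. The terms containing $r$ are at most

$$\frac{\eta^2(P_1-P_2)^2|d|^2}{4(1-\eta^2)(P_1+P_2)} .$$

For the higgsino terms,

$$H_+\le\frac{(P_1+P_2)^2}{2(2P_1+P_2)}|b_+|^2\le\tfrac23\hat P|b_+|^2,$$

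because the coefficient increases with both $P_1$ and $P_2$. The same bound holds for $H_-$. We insert (12), (13) and (15), and use $F_{WW}\le1/x$ in (9). The result is

$$\delta_\mu^{(v)}\le\kappa\left[\frac{t^4}{3}m_W^2L(\bar m^2,m_{\tilde\mu}^2)+\Big(\frac1{48}+\frac{t^2}{32(1-t^2)}\Big)\frac{\Xi^2}{m_{\tilde\mu}^4}\right].\tag{16}$$

The last coefficient is below 0.035. The first is only $t^4/3=0.030$.

For the quarks we need a lower bound. The variations of (4) under $T^+$ and $T^-$ are

$$cm_W\big[\sqrt2\lambda^-h_d^0-(\lambda_W+t\lambda_B)h_d^-\big],\qquad sm_W\big[\sqrt2\lambda^+h_u^0+(\lambda_W+t\lambda_B)h_u^+\big].$$

Thus, for a neutral vector $u$ in either block,

$$\sum_\pm\|[T^\pm,\mathcal M]u\|^2=m_W^2\big(|u_W+tu_B|^2+2c^2|u_d|^2+2s^2|u_u|^2\big)\le2m_W^2\|u\|^2 .$$

The two blocks contribute additively. In $[T^\pm,\mathcal R]=-\mathcal R[T^\pm,\mathcal M]\mathcal R$ the left factor acts on charginos. The triangle inequality for $n_{1,2}=\eta B\pm W$ then gives

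$$\sum_R\Big(\|[T^-,R]n_1\|^2+\|[T^+,R]n_2\|^2\Big)\le\frac{2(1+|\eta|)^2m_W^2}{x(x+m_C^2)} .$$

Let $\zeta=m_W^2/m_{\tilde q}^2\le0.01$, so that $\hat P/P_a\le1+\zeta$. Minimizing over $b_\pm$ gives

$$H_++H_-\ge-\frac{(P_1+P_2)^2}{2\min(P_1,P_2)}|w|^2\ge-2(1+\zeta)\hat P|w|^2 .$$

The terms containing $r$ are at least

$$-(P_1+P_2)|r|^2-\frac{(P_1-P_2)^2|d|^2}{4(P_1+P_2)} .$$

The gluino contributes the bino part of (9), with $\eta^2$ replaced by $16g_s^2/(3g^2)$ and $F_{BB}$ by $1/(x+m_{\tilde g}^2)$. Using (12), (13), (15) and $m_C\ge m_W$, we obtain

$$\frac{\delta_q^{(v)}}\kappa\ge-\Big[\tfrac12(1+|\eta|)^2+1+\zeta\Big]m_W^2L(m_W^2,m_{\tilde q}^2)-\Big(\frac1{32}+\frac{\eta^2}{48}+\frac{g_s^2}{9g^2}\Big)\zeta^2 .\tag{17}$$

The square bracket is below 1.711, and the coefficient of $\zeta^2$ is below $\frac12$. Since $m_W^2L(m_W^2,m_{\tilde q}^2)>4.6\,\zeta$, the right side exceeds $-1.72\,m_W^2L(m_W^2,m_{\tilde q}^2)$. Eqs. (3), (8), (16) and (17) prove (7).

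We next convert (7) into mass bounds. By partial fractions, $\Phi$ is the second divided difference of

$$\varphi(y)=\tfrac14y\ln y-\tfrac12\sqrt{y(4m_C^2-y)}\,\arccos\frac{\sqrt y}{2m_C}$$

at $y=m_C^2,m_{\tilde e}^2,m_{\tilde\mu}^2$, with analytic continuation for $y>4m_C^2$. When all three masses equal $m$,

$$m^2\Phi=\frac16+\frac{\pi}{9\sqrt3}=0.368 .$$

The table gives values of these closed forms. We take $X=0$ and $\Xi=m_W^2$, which covers every $\tan\beta$. We also take $m_{\tilde q}\ge1.5$ TeV, for which $\epsilon_q<0.039$. The right side of (7) decreases with each mass, so every row also applies to heavier spectra.

| $(m_C,m_{\tilde e},m_{\tilde\mu})$ in GeV | box term | vertex terms | bound on $-10^3\Delta_{\rm CKM}$ |
|---|---|---|---|
| (100, 100, 100) | 0.309 | 0.041 | 2.10 |
| (120, 120, 120) | 0.215 | 0.023 | 1.50 |
| (155, 155, 155) | 0.129 | 0.012 | 0.97 |
| (100, 170, 170) | 0.125 | 0.016 | 0.97 |
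| (450, 100, 100) | 0.127 | 0.018 | 0.99 |
| (100, 300, 100) | 0.098 | 0.041 | 0.96 |
| (100, 100, 250) | 0.123 | 0.009 | 0.92 |
| (100, ∞, 100) | 0 | 0.041 | 0.43 |

Smuon mixing adds at most $1.9\times10^{-4}|X|^2/m_{\tilde\mu}^4$ to the deficit.

Agreement with (2) at $1\sigma$ needs a deficit of at least $1.0\times10^{-3}$. This requires

$$\min(m_C,m_{\tilde e},m_{\tilde\mu})<155\ {\rm GeV},\tag{18}$$

and the central value requires a mass below 120 GeV. If all three masses are at least 100 GeV, the $1\sigma$ condition further requires

$$m_C<450\ {\rm GeV},\quad m_{\tilde e}<300\ {\rm GeV},\quad m_{\tilde\mu}<250\ {\rm GeV},\quad\min(m_{\tilde e},m_{\tilde\mu})<170\ {\rm GeV}.\tag{19}$$

The selectron bound qualifies the conclusion of ref. [9]. The selectron is irrelevant to the vertex, but the last row of the table shows that a large deficit is impossible without it.

Finally, we examine the signs of the corrections and the sharpness of (7). We set $X=0$ and keep the order $m_W^2$. The resulting expressions belong to the dimension-six matching [10], but they follow directly from (6) and (11).

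At this order $r$ and $P_1-P_2$ drop out of (11). The higgsino amplitude of a wino is proportional to the corresponding Pauli matrix acting on the Higgs expectation value. The higgsino part of $RW^\pm$ is therefore $\mp\sqrt2T^\pm w_\pm$. The commutators become $T^+(b_++w_+)$ and $T^-(b_--w_-)$, and

$$\delta^{(v)}=-\kappa\int x\,dx\,P\sum_R\Big(|w|^2+{\rm Re}\langle w_+|b_+\rangle-{\rm Re}\langle w_-|b_-\rangle\Big).\tag{20}$$

Let $S_{1,2}=1/(x+|M_{1,2}|^2)$ and $S_\mu=1/(x+|\mu|^2)$. In units of $m_WS_\mu S_2$, first-order perturbation theory gives

$$(w_+,w_-)_G=(\mu^*M_2^*c-xs,\ xc-\mu^*M_2^*s),\qquad(w_+,w_-)_F=\sqrt{x/2}\,(-\mu s-M_2^*c,\ \mu c+M_2^*s).$$

The $b_\pm$ follow by replacing $M_2$ with $M_1$ everywhere and multiplying by $-\eta t$. Therefore

$$\begin{aligned}\delta^{(v)}=-\kappa m_W^2\int x\,dx\,PS_\mu^2\Big\{&S_2^2\big[x^2+|\mu M_2|^2+\tfrac x2(|\mu|^2+|M_2|^2)-x\sin2\beta\,{\rm Re}(\mu M_2)\big]\\&+\eta t\cos2\beta\,S_1S_2\big[x^2+\tfrac x2|\mu|^2-(|\mu|^2+\tfrac x2){\rm Re}(M_1M_2^*)\big]\Big\},\end{aligned}\tag{21}$$

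$$\delta_\mu^{(b)}=\kappa m_W^2\int x\,dx\,PP'\Big\{(\tfrac x2+|M_2|^2)S_2^2+t^2\big[\tfrac x2-{\rm Re}(M_1M_2^*)\big]S_1S_2\Big\}.\tag{22}$$

The wino terms have the signs seen in refs. [5,6]. For $\tan\beta=1$ and $M_1=M_2=\mu=m_{\tilde e}=m_{\tilde\mu}=m$, the two corrections are $\mp\kappa m_W^2/(3m^2)$ and cancel exactly. This is an analytic instance of the cancellation reported in ref. [9]. The signs are not universal, however. As $|M_2|\to\infty$ the bino–wino terms dominate, because they fall only as $1/M_2$. For ${\rm Re}(M_1/M_2)>0$ and $\tan\beta>1$, both signs are then reversed.

We can now find the exact maximum at this order. Let the squarks decouple, and let $|M_2|,|\mu|,m_{\tilde e},m_{\tilde\mu}\ge m$. In units $m=1$, define

$$I(p,q)=\int\frac{x\,(x/2+pq)\,dx}{(x+p^2)(x+q^2)(x+1)^2},\qquad I_*=\max_{p\ge0}I(p,1).$$

Explicitly,

$$I(p,1)=\frac14+\Big(p-\frac{p^2}2\Big)\frac{1-p^4+4p^2\ln p}{2(1-p^2)^3},$$

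so $I(1,1)=\frac13$, and $I_*=0.359$ is reached at $p\simeq0.53$. We claim that

$$\sup(-\Delta_{\rm CKM})=2\kappa\frac{m_W^2}{m^2}\Big(\frac13+t^2I_*\Big)=1.54\times10^{-3}\left(\frac{100\ {\rm GeV}}{m}\right)^2 .\tag{23}$$

The integrand of $I$ decreases when $p$ and $q$ are scaled up together, because

$$\frac{2pq}{x+2pq}\le\frac{p^2+q^2}{x+p^2+q^2}\le\frac{p^2}{x+p^2}+\frac{q^2}{x+q^2}.$$

Eq. (22) then gives $\delta_\mu^{(b)}\le\kappa m_W^2\,[I(|M_2|,|M_2|)+t^2I_*]$, with $I(|M_2|,|M_2|)\le\frac13$.

For the vertex, let $A_w$ and $A_b$ be the integrals of $xP\sum_R|w|^2$ and $xP\sum_R|b|^2$. Eq. (20) implies $\delta_\mu^{(v)}/\kappa\le\sqrt{A_wA_b}-A_w$. At this order the higgsino part of $\mathcal RW$ has squared norm $m_W^2S_\mu S_2$, and similarly for $\mathcal RB$. Hence

$$A_w\ge\tfrac12m_W^2\int PS_\mu\,xS_2\,dx,\qquad A_b\le t^4m_W^2\int PS_\mu\,dx\le t^4m_W^2 .$$

Suppose first that $|M_2|^2\le2$. The function $(x+1)^2PS_\mu$ is nondecreasing. The mean of $xS_2$ with weight $PS_\mu$ is therefore at least

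$$\int\frac{x\,dx}{(x+2)(x+1)^2}=2\ln2-1>2t^4 .$$

Thus $A_w\ge A_b$, and the vertex is not positive.

Suppose instead that $|M_2|^2\ge2$. Then $\delta_\mu^{(v)}/\kappa\le A_b/4<0.023\,m_W^2$. In the box, $I(|M_2|,|M_2|)\le4\ln2-\frac52<\frac13-0.06$, which more than compensates. This proves the upper bound in (23).

The bound is approached for $\tan\beta=1$, $|\mu|\to\infty$, $M_2=m_{\tilde e}=m_{\tilde\mu}=m$ and $M_1\simeq-0.53\,m$. In this limit the vertex vanishes and (22) is exact in $m_W$.

The coefficient in (23) is $\frac13+t^2I_*=0.441$, while (7) gives 0.509 for a large common mass and decoupled squarks. The leading coefficient of (7) is thus within 16% of the best possible. The same example shows that 155 GeV in (18) cannot be lowered below about 124 GeV without further input. The chargino limit in (19) is more conservative, since (8) lets every neutralino take its least favorable mass.

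In conclusion, we have bounded the one-loop supersymmetric contribution to the CKM unitarity deficit for arbitrary gaugino and higgsino parameters, and found its exact leading-order maximum for heavy squarks. Unless the smuon mixing is very large, a deficit near $10^{-3}$ must come mainly from the muon-decay box, with a light chargino, selectron and smuon together. We have not applied LHC searches to the remaining region, and they can only reduce it. Sfermion flavor violation and squark left–right mixing, which can induce right-handed currents [12], are not covered by the bound.
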